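\documentclass[prl,aps,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\ra{\rightarrow}
\def\as{\alpha_S}
\def\tb{\bar\tau}
\def\sym{(\tau\leftrightarrow\tb)}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{\boldmath Scalar glueball decay to $\pi\pi$ through on-shell gluons
begins at order $\alpha_S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In \cite{mc} Chanowitz showed that a spin zero glueball couples to a
single quark pair only through the quark mass, and suggested that
$G_0\ra\pi\pi$ is for this reason much weaker than $G_0\ra\bar KK$.
Chao, He and Ma \cite{chm} objected that two quark pairs can be made
without a mass factor. From a pointlike $G_0gg$ vertex they obtained an
O($\as$) amplitude proportional to $f_\pi^2I$, with
\beq
I=\int_0^1 dx\,dy\,\phi(x)\phi(y)
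\left[\frac1{xy}+\frac1{\bar x\bar y}\right].
\label{I}
\eeq
Here $\bar x=1-x$, $f_\pi=131$ MeV, and $\phi$ is the pion distribution
amplitude with unit integral. Chanowitz replied \cite{reply} that this
term needs gluons far off shell. For on-shell constituent gluons it
vanishes, so the four-quark mechanism costs either a power of
$\Lambda_{\rm QCD}/m_G$ or a second power of $\as$. A recent review
still lists the dispute as unresolved \cite{review}.

The strongest result on the on-shell amplitude comes from another
subject. Harland-Lang, Khoze, Ryskin and Stirling \cite{hkrs}, studying
central exclusive production, found that for $J_z=0$ gluons the leading
twist amplitude $gg\ra\pi\pi$ also vanishes at O($\as^2$). They remarked
that loops or higher twist might fill the zero, but computed neither.
One-loop calculations exist for incoming photons \cite{dn} and for the
pointlike vertex \cite{dai}. I know of none for on-shell gluons. It has
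therefore remained possible that the zero persists, in which case
on-shell gluons would not evade chiral suppression at leading twist.

I show here that the zero is lifted at one loop, by computing the
absorptive part of the amplitude in closed form. I use the leading twist
hard scattering formalism \cite{bl}, with $N$ colors and $n_f$ massless
flavors. Let $\delta^{ab}{\cal M}_0$ be the $J_z=0$ amplitude for
$g^ag^b\ra\pi^+\pi^-$ at center of mass energy $\sqrt s$ and angle
$\theta$, and put $\tau=\sin^2(\theta/2)$ and $\sigma=\tau\tb$. Then, up
to a conventional overall phase,
\beq
{\rm Im}\,{\cal M}_0=\frac{\pi^2\as^3f_\pi^2}{N^2s\,\sigma}\,{\cal K}(\theta),
\qquad
{\cal K}=\int_0^1dx\,dy\,\phi(x)\phi(y)
\left[\frac{K(x,y)}{xy}+\frac{K(\bar x,\bar y)}{\bar x\bar y}\right],
\label{main}
\eeq
where $K$ is the elementary function in Eq.~(\ref{K}) below. For every
bounded $\phi$ that vanishes as a power at the end points,
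\beq
{\cal K}=\left(1+\frac3{2N^2}\right)I\,\ln\frac1\sigma+{\rm O}(1)
\qquad(\sigma\ra0).
\label{forward}
\eeq
The O($\as^3$) amplitude is thus nonzero whenever the amplitude of Chao
{\it et al.} is, and in particular for every nonnegative $\phi$. For
$N=n_f=3$ and $\phi=6x\bar x$ it has no zero at any angle:
\beq
{\cal K}(\theta)>91+19\ln\frac1\sigma,\qquad
{\cal K}(90^\circ)=244+392\ln2 .
\label{asy}
\eeq
I do not compute the real part, which can only increase $|{\cal M}_0|$.

The calculation is short because every tree amplitude that enters is
maximally helicity violating. With all partons outgoing and
${\rm tr}\,T^aT^b=\delta^{ab}/2$, these amplitudes are \cite{mp}, up to
signs and a factor $(\sqrt2g)^{n-2}$ for $n$ partons,
\beq
F(q\bar q;Q\bar Q)=T^a\otimes T^a\,
\frac{\br{mm'}^2}{\br{q\bar q}\br{Q\bar Q}},\qquad
F(q^+g_1\cdots g_j\bar q^-)=\sum_{\rm orderings}T^{a_1}\cdots T^{a_j}\,
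\frac{\br{\bar qm}^3\br{qm}}{\br{qg_1}\cdots\br{g_j\bar q}\br{\bar qq}} .
\label{mhv}
\eeq
In the first, $m$ and $m'$ are the negative helicity fermions. In the
second, $m$ is the negative helicity gluon. Write each spinor as a
multiple of $(1,z)$. Adding a positive helicity gluon with color $a$ and
spinor $(1,z_k)$ multiplies any such function by
$\sqrt2g\sum_iT^a_i/(z_i-z_k)$, whatever the gluon's energy. Without
momentum conservation the same functions give the decay amplitudes of
the self-dual part of the pointlike vertex \cite{bgk}.

Let the pions $A$ and $B$ have momenta $p$ and $p'$, at $z=0$ and
$z=\infty$. The incoming gluons are at $z=\zeta$ and $z=-1/\zeta$, with
$\zeta=\tan(\theta/2)$. By parity I may take both to have positive
helicity when counted as outgoing. Add them one after the other to a
parton state $X$. The term in which the second attaches to the first
contains $f^{abc}$ and drops out for a color singlet pair. Hence
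\beq
{\cal M}(g^ag^b\ra X)=\frac{\delta^{ab}}{N^2-1}\,\frac{2g^2}{s\sigma}\,W\,F(X),
\qquad
W=\sum_{i,j}T_i\!\cdot\!T_j\,h_i\tilde h_j
=-\sum_{i<j}T_i\!\cdot\!T_j\,(h_i-h_j)(\tilde h_i-\tilde h_j),
\label{W}
\eeq
where $h(z)=1/(1-z/\zeta)$ and $\tilde h(z)=1/(1+\zeta z)$. The second
form of $W$ uses color conservation. If $X$ consists of two color
singlet pairs, each with small relative transverse momentum $k_\perp$,
the charges cancel within each pair and $W={\rm O}(k_\perp^2/s)$. This
is the zero found in \cite{hkrs}.

Label the quarks
\[
1=u^+(xp),\qquad 2=\bar d^-(\bar xp),\qquad
3=d^+(yp'),\qquad 4=\bar u^-(\bar yp').
\]
The other allowed helicity assignment follows by charge conjugation,
$x\ra\bar x$, $y\ra\bar y$. Each pion supplies
$f_\pi\phi(x)/\sqrt{8Nx\bar x}$ times normalized color and spin wave
functions. These turn $F_0=F(14;32)$ into
$g^2Cf_\pi^2\phi(x)\phi(y)/(8Nxy)$, the first term of the integrand in
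Eq.~(\ref{I}). Here and below
\[
\nu=\frac1{2N},\qquad C=\frac N2-\nu,\qquad C'=\frac N2+\nu,\qquad
\beta_0=\frac{11N-2n_f}3 .
\]

Since the tree kernel vanishes, the one-loop kernel needs no ultraviolet
or collinear subtraction. Its imaginary part is the limit $k_\perp\ra0$
of the sum of two-particle cuts of $gg\ra1234$ in all timelike channels,
and the cuts can be built from four-dimensional trees \cite{bddk}. A
channel containing one incoming gluon $k$ is spacelike, since
$(k-\alpha p-\beta p')^2=-s(\alpha\bar\beta\tau+\bar\alpha\beta\tb)$.
Only subsets of the four quarks remain.

In a channel with momentum $\alpha p+\beta p'$ the incoming gluons make
the spectator quarks and two partons $\ell,\ell'$, which then rescatter.
Write
\[
\ell=\bar v\alpha p+v\beta p'+\ell_\perp,\qquad
\ell'=v\alpha p+\bar v\beta p'-\ell_\perp .
\]
Their coordinates $z,z'$ satisfy $|z|^2=\beta v/(\alpha\bar v)$ and
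$v=z/(z-z')$. Phase space is uniform in $v$ and in the azimuth. Each cut
carries the factor $\frac12\cdot\frac1{8\pi}\cdot2g^2=\as/2$ relative to
a tree. With Eq.~(\ref{W}) and the pion factors this gives
Eq.~(\ref{main}), where
\beq
K=\sum_{\rm cuts}\int dv\,w(v)\,\overline W,\qquad
\overline W=\sum_{i<j}c_{ij}\,
\overline{(h_i-h_j)(\tilde h_i-\tilde h_j)} .
\label{cuts}
\eeq
The long bar is the azimuthal average, and $i,j$ run over $\ell,\ell'$
and the spectators, which I label by their pions. The weight $w$ is the
kinematic part of $F(X)F({\rm rescattering})/F_0$. Its color factor is
$c_0$, and $c_{ij}$ is the same color factor with $-T_i\cdot T_j$
inserted.

\begin{table}[ht]
\caption{The cuts. A channel in parentheses gives the same function of
its momentum fractions as the one listed. Here $\omega=v^2+\bar v^2$,
$c_1=c_{\ell A}$, $c_2=c_{\ell'A}$ and $c_3=c_{\ell\ell'}$.}
\label{tab}
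\begin{ruledtabular}
\begin{tabular}{lllccccc}
 & channel & $\ell\,\ell'$ & $w$ & $c_0$ & $c_1$ & $c_2$ & $c_3$\\ \hline
a & 13 (24) & $ud$ & $-1/(v\bar v)$ & $-\nu$ & $\nu^2$ & $\nu^2$ & $-\nu C'$\\
b & 14 (23) & $u\bar u$, $d\bar d$ exchange & $2\bar v^2/v$ & $-\nu$ & $\nu^2$ & $-\nu C'$ & $\nu^2$\\
c & 14 (23) & $q\bar q$ annihilation & $-n_f\omega$ & $1/2$ & $N/8$ & $N/8$ & $-\nu/2$\\
d & 14 (23) & $gg$ planar & $-\omega\bar v/v$ & $C$ & $NC/2$ & $-1/4$ & $N^2/4$\\
e & 14 (23) & $gg$ crossed & $-\omega$ & $-\nu$ & $-1/4$ & $-1/4$ & $0$\\
f & 234 (124) & $g\bar u$ & $1/v$ & $C$ & $NC/2$ & $-\nu C$ & $NC/2$\\
g & 134 (123) & $gd$ & $v$ & $C$ & $NC/2$ & $-\nu C$ & $NC/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists all intermediate states allowed by flavor and
helicity, except in the channels 12, 34 and 1234, which I treat below.
The weights come from Eq.~(\ref{mhv}). The products of trees are, up to
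sign,
\begin{align*}
{\rm a}:&\quad
\frac{\br{24}^2}{\br{\ell4}\br{\ell'2}}\,
\frac{\br{\ell\ell'}^2}{\br{1\ell}\br{3\ell'}},\\
{\rm b}:&\quad
\frac{\br{2\ell'}^2}{\br{\ell\ell'}\br{32}}\,
\frac{\br{\ell4}^2}{\br{1\ell}\br{\ell'4}}
\quad(u\bar u),\qquad
\frac{\br{2\ell'}^2}{\br{\ell2}\br{3\ell'}}\,
\frac{\br{\ell4}^2}{\br{\ell\ell'}\br{14}}
\quad(d\bar d),\\
{\rm c}:&\quad
\frac{\br{2\ell'}^2\br{\ell4}^2+\br{2\ell}^2\br{\ell'4}^2}
{\br{\ell\ell'}^2\br{32}\br{14}},\\
{\rm d}:&\quad
\frac{\br{2\ell'}^3\br{3\ell'}\br{4\ell}^3\br{1\ell}+(\ell\leftrightarrow\ell')}
{\br{\ell\ell'}^2\br{32}\br{14}\,\br{1\ell}\br{\ell'4}\,\br{3\ell'}\br{\ell2}} .
\end{align*}
Row e is row d with the last two brackets in the denominator replaced by
$\br{3\ell}\br{\ell'2}$. Fixing the order of the gluons on the $u$ line
accounts for their Bose factor. In rows f and g the rescattering
amplitude is the four-quark function with one added gluon. Including
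color, and keeping the poles that matter when that gluon is along $B$,
their ratios to $F_0$ are
\beq
{\rm f}:\ -\frac{(z-z')^2}{z'-z_1}
\left[\frac C{z'-z}-\frac C{z_2-z}-\nu\Delta\right],\qquad
{\rm g}:\ \frac{z^2}{z'-z_2}
\left[\frac C{z_1-z}-\frac C{z'-z}-\nu\Delta\right],
\label{fg}
\eeq
with $\Delta=1/(z_3-z)-1/(z_4-z)$. Letting $z_{1,2}\ra0$ and
$z_{3,4}\ra\infty$ gives the column $w$. The signs in rows a--c are
those of ordinary gluon exchange and annihilation, with the Fermi sign
for $d\bar d$. The signs in the other rows are fixed below.

The color factor $c_0$ is ${\rm tr}\,T^aT^bT^aT^b$ in rows a, b and e,
${\rm tr}\,T^aT^bT^bT^a$ in rows d, f and g, and
$\frac12{\rm tr}\,T^aT^a$ in row c, each divided by ${\rm tr}\,T^aT^a$.
Inserting $-T_i\cdot T_j$ multiplies it by $-\nu$ if $ij$ is a
$q\bar q$ octet on either side of the cut, and by $N/2$ if $ij$ is a
quark--gluon triplet. In row d, applying $T^aT^bT^a=-\nu T^b$ twice also
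gives $c_{AB}=\nu^2$. Color conservation supplies the other entries. In
rows a--e it gives $c_{\ell'B}=c_1$, $c_{\ell B}=c_2$ and
$c_{AB}=Cc_0-c_1-c_2$, and it makes $(c_1+c_2+c_3)/c_0$ the Casimir of
$\ell$. In row c the weight is symmetric under $v\ra\bar v$, so $c_1$
and $c_2$ have been replaced by their mean.

Several weights are singular at $v=0$ or $1$, and there the limit
$k_\perp\ra0$ needs care. The expressions above have only simple poles
where a cut parton is parallel to an external quark, and the residues
stay bounded as $k_\perp\ra0$. A single pole is integrable in the complex
variable $\ell_\perp$. A logarithm needs two poles, with one cut parton
parallel to a quark $i$ of $A$ and the other to a quark $j$ of $B$. It is
given by
\beq
\int_{|\ell_\perp|<R}\frac{d^2\ell_\perp}
{\pi\,\ell_\perp(\ell_\perp^*-\lambda^*)}=\ln\frac{R^2}{|\lambda|^2},
\label{log}
\eeq
where $\lambda$ is the momentum of the channel transverse to $p_i$ and
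$p_j$. Such a term is therefore reproduced, finite part included, by
setting $k_\perp=0$ and imposing $|\ell_\perp|>|\lambda|$.

The residue at this pair of poles is the coefficient of the scalar box
with $i$ and $j$ at opposite corners. If the quarks $S$ enter a third
corner, that box has cuts in the channels $S$, $Si$, $Sj$ and $Sij$. They
contain the logarithm with relative signs $+,-,-,+$ \cite{box}, and they
share the same $\lambda$, since adding $p_i$ or $p_j$ does not change it.
There are three cases.

(i) $S$ is empty. These are the Coulomb divergences of row a at $v\ra0$
and of the $u\bar u$ term of row b. Dimensional regularization acts on
them as a common cutoff on $\ell_\perp$. Their coefficients, including
$\overline W$, are $+1/2$ in channels 13 and 24 and $-1/2$ in channels 14
and 23.

(ii) $S$ is quark 1 or quark 3, and $(i,j)=(2,4)$. These are the $1/v$
terms of rows d and f, with coefficients $-C^2$ and $+C^2$. Channel 14 is
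paired with 124, and 23 with 234.

(iii) $S$ holds both remaining quarks. The four channels contribute row a
at $\bar v\ra0$ or the $d\bar d$ term of row b, two of the $\Delta$ terms
of Eq.~(\ref{fg}), and the $gg$ cut in channel 1234.

In each case the terms that share a cutoff have coefficients that sum to
zero. The total is therefore finite, and it is unchanged if one cutoff
$\lambda$ is used throughout. With a common cutoff the $\Delta$ terms
cancel between the two quarks of a pion, and so do the end point terms of
channel 1234. The rest of that channel contains the vanishing tree
amplitude, and its $q\bar q$ cut is zero by helicity conservation. In
channels 12 and 34 the cut partons are themselves a nearly collinear
singlet, so $W\ra0$ unless one of them has momentum fraction
O($k_\perp^2/s$). There the integrand is O($\sqrt s/k_\perp$), and the
contribution again vanishes. Table~\ref{tab}, with
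$v,\bar v>e^{-L}$ and $L=\ln(\alpha\beta s/\lambda^2)$, is thus complete.

The alternation of signs also fixes the remaining signs in the table. At
$\bar v\ra0$ the $\Delta$ terms of Eq.~(\ref{fg}) give $-\nu/\bar v$ for
$(i,j)=(1,3)$ and $(2,4)$. This is opposite to $wc_0=\nu/\bar v$ in row
a, as case (iii) requires, so rows f and g have the signs shown. Case
(ii) then fixes row d. Row e has the sign of row d, because the two gluon
orderings must add up to the abelian amplitude.

The weights can be checked independently. Replacing $\overline W$ by
$c_0$ must give the phase of the one-loop pointlike amplitude, and the
phase of a form factor is fixed by its scale dependence \cite{chw}. Rows
a--g give
\[
2\nu L,\quad -2\nu(L-\tfrac32),\quad -\tfrac13n_f,\quad
-C(L-\tfrac53),\quad \tfrac23\nu,\quad CL,\quad \tfrac12C .
\]
The sum over the eight channels is $\beta_0-C(3+\ln xy)$. On the other
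hand $\as G_{\mu\nu}^2$ is scale independent at this order, and its
kernel is $\as^2/(xy)$. The running of $\as$ and the evolution of $\phi$
\cite{erbl} multiply this kernel by
\[
1+\frac{\as}{2\pi}\left[C(3+\ln xy)-\beta_0\right]
\ln\frac{-s-i0}{\mu^2}.
\]
The imaginary part is $\as/2$ times the sum just found, as it should be.

It remains to integrate Eq.~(\ref{cuts}). Partial fractions give
\[
h(z)\tilde h(z)=\tb h(z)+\tau\tilde h(z),\qquad
h(z)\tilde h(z')=\tb h(z)+\tau\tilde h(z')
+\frac\sigma{v-\tau}\left[h(z)-\tilde h(z')\right].
\]
By Cauchy's theorem $\overline{h(z)}=\Theta(v_1-v)$ and
$\overline{\tilde h(z')}=\Theta(v-v_2)$, where
\[
v_1=\frac{\alpha\tau}{\alpha\tau+\beta\tb},\qquad
v_2=\frac{\beta\tau}{\beta\tau+\alpha\tb}.
\]
Exchanging $z$ and $z'$ amounts to $v\ra\bar v$. With
$n(v)=\Theta(v_1-v)-\Theta(v-v_2)$ one finds
\begin{align}
\overline W&=Cc_0+\left\{n(v)\left[\tb c_2-\tau c_1
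+\frac{\sigma c_3}{\tau-v}\right]+\sym\right\}
&&\text{(rows a--e)},\nonumber\\
\overline W&=\left\{\tau c_1\Theta(v-v_1)+\tb c_2\Theta(v_2-v)
+\frac{\sigma c_3\,n(v)}{\tau-v}\right\}+\sym
&&\text{(rows f, g)}.
\label{Wbar}
\end{align}
For $\alpha\ne\beta$ the point $v=\tau$ lies between $v_1$ and $v_2$,
where $n=0$, so there is no pole. Define
\begin{gather*}
r=\frac{\alpha\beta}{\alpha\beta+\sigma(\alpha-\beta)^2},\qquad
E=-\ln(1-r),\qquad \eta=\tau-\tb,\qquad U=1-2\sigma,\\
Y=r-Ur^2+\tfrac23\eta^2r^3,\qquad Z=UE+2\sigma r-\eta^2r^2,\\
H=\tb\ln\tau+\tau\ln\tb,\qquad H'=\tau\ln\tau+\tb\ln\tb .
\end{gather*}
Then $v_1v_2=\tau^2r$ and $\bar v_1\bar v_2=\tb^2r$, and the integrals
${\cal N}[f]=\int dv\,n(v)f(v)$ are
\begin{gather*}
{\cal N}[1/v]=L+\ln(\tau^2r),\qquad
{\cal N}[1/\bar v]=-L-\ln(\tb^2r),\qquad
{\cal N}[1/(\tau-v)]=E,\\
{\cal N}[1]=\eta r,\qquad
{\cal N}[v]=\tfrac12\eta^2r^2-\tb^2r,\qquad
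{\cal N}[\omega]=\eta Y,\qquad
{\cal N}[\omega/(\tau-v)]=Z .
\end{gather*}
The rows of the table, with $\beta=1$ in the last two, become
\begin{align*}
K_{\rm a}&=L+H+4\nu^2H'+\kappa_1,\\
K_{\rm b}&=-L-H-4\nu^2H'+3\nu C+\kappa_{\rm b},\\
K_{\rm c}&=-n_f\left(\tfrac13C-\tfrac14N\eta^2Y-\nu\sigma Z\right),\\
K_{\rm d}+K_{\rm e}&=-C^2(L-\tfrac53)+\tfrac23\nu C-NC(H-H'+\eta^2r)
-\tfrac14N^2(\eta^2Y+UZ),\\
K_{\rm f}&=C^2L+NC(H-H'-\ln\bar\alpha)+\kappa_3,\\
K_{\rm g}&=\kappa_4,
\end{align*}
with the functions $\kappa$ given in Eq.~(\ref{kappa}). In the sum over
channels $\lambda$, $H$ and $H'$ cancel, leaving
\begin{align}
K(x,y)={}&C(\beta_0-4C)-C(C+N)\ln xy
+\kappa_1(x,y)+\kappa_1(\bar x,\bar y)
+\kappa_2(x,\bar y)+\kappa_2(\bar x,y)\nonumber\\
&+\kappa_3(\bar x)+\kappa_3(\bar y)+\kappa_4(x)+\kappa_4(y),
\label{K}
\end{align}
where
\begin{align}
\kappa_1(\alpha,\beta)&=2\nu C'(\ln r+E),\nonumber\\
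\kappa_2(\alpha,\beta)&=\kappa_{\rm b}-NC\eta^2r
+\tfrac14N(n_f-N)\eta^2Y-\left(\tfrac14N^2U-n_f\nu\sigma\right)Z,\nonumber\\
\kappa_{\rm b}(\alpha,\beta)&=-2\nu C'\left[\ln r+(1-5\sigma)r\right]
+2\nu^2\left[(1-3\sigma)E+(2-7\sigma)r\right]-\nu(C'+\nu)\eta^2r^2,\nonumber\\
\kappa_3(\alpha)&=CC'\left[\tau\ln\left(1+\frac{\alpha\tau}{\tb}\right)
+\sym\right],\nonumber\\
\kappa_4(\alpha)&=\frac{NC}4\left(1+2\sigma E|_{\beta=1}\right)
-\frac C4\left[\tau\,\frac{N\alpha^2\tau^2+2\nu\tb^2}{(\alpha\tau+\tb)^2}
+\sym\right].
\label{kappa}
\end{align}
The only singularities of $K$ are logarithms at the end points and on
the lines $x=y$ and $x=\bar y$. On those lines each gluon can split into
two partons that scatter independently, as in Landshoff's mechanism
\cite{landshoff}. All are integrable, so Eq.~(\ref{main}) is finite at
fixed angle.

To obtain Eq.~(\ref{forward}), put $\xi=\ln(1/\sigma)$. At every angle
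\beq
\alpha\beta\le r\le1,\qquad
E=\xi+\ln\left[\frac{\alpha\beta}{(\alpha-\beta)^2}+\sigma\right],\qquad
\xi+\ln\frac\alpha2\le\frac{\kappa_3}{CC'}\le\xi .
\label{ineq}
\eeq
The last relation follows from $\alpha\le\alpha\tau+\tb\le1$,
$H+H'=-\xi$ and $-\ln2\le H'\le0$. Since $\sigma\xi$ is bounded, the
coefficient of $\xi$ in $K$ is
\[
2\left[2\nu C'+\left(2\nu^2-\tfrac14N^2\right)+CC'\right]=1+\frac3{2N^2},
\]
from $\kappa_1$, $\kappa_2$ and $\kappa_3$ in turn. It does not depend on
$x$ or $y$. The remainder is bounded, uniformly in $\theta$, by a
constant plus the integrable logarithms just described. This proves
Eq.~(\ref{forward}).

For $\phi=6x\bar x$ one has ${\cal K}=18\br{K}$, where the average is
taken with weight $4\bar x\bar y$. The functions $\kappa_1$ and
$\kappa_2$ depend only on $\rho=\min(\alpha/\beta,\beta/\alpha)$, and for
any such function
\[
\br{f(x,y)+f(\bar x,\bar y)}=\frac43\int_0^1d\rho\,(1+\rho)f,\qquad
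\br{f(x,\bar y)+f(\bar x,y)}=\frac43\int_0^1d\rho\,(2-\rho)f .
\]
Set $N=n_f=3$ and $l=\ln2$. The first two terms of Eq.~(\ref{K}) average
to $200/9$, and the $\kappa_1$ terms to $5(3+2\xi)/9$. At $90^\circ$,
where $\xi=2l$ and $r=4\rho/(1+\rho)^2$,
\[
\kappa_2=-\frac59\ln r-\frac{35}{72}E-\frac{25}{72}r,\qquad
\kappa_3=\frac{20}9\ln(1+\alpha),\qquad
\kappa_4=1+\ln\frac{1+\alpha}{1-\alpha}-\frac{\alpha^2+1/9}{(1+\alpha)^2}.
\]
The second $\rho$ integral takes $\ln r$, $E$ and $r$ to $(11-20l)/3$,
$(32l-8)/3$ and $(64l-40)/3$. The $\kappa_2$, $\kappa_3$ and $\kappa_4$
terms then contribute $(35-80l)/9$, $20/9$ and $(256l-148)/9$, so that
$\br K=(122+196l)/9$.

At a general angle,
\[
\kappa_2=-\frac59\ln r
+\left[\frac{1-3\sigma}{18}-\left(\frac94-5\sigma\right)U\right]E
+\left(-\frac{40}9+\frac{125}9\sigma+10\sigma^2\right)r
+\left(\frac{35}{18}-5\sigma\right)\eta^2r^2 .
\]
Since $\sigma\le1/4$, this is at least $-9E/4-40/9$. Also
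$\kappa_4\ge-1/9$, and Eq.~(\ref{ineq}) bounds $\kappa_3$ and gives
$E\le\xi-2l+E|_{90^\circ}$. Therefore
\[
\br K\ge\frac{200}9+\frac59(3+2\xi)
-\frac94\left(2\xi+\frac{20l-8}3\right)-\frac{80}9
+\frac{40}9\left(\xi-\frac12-l\right)-\frac29
=\frac{167-175l}9+\frac{19}{18}\,\xi .
\]
This completes the proof of Eq.~(\ref{asy}).

The coefficient is large. In the present normalization the tree
amplitude for $|J_z|=2$, Eq.~(3.15) of \cite{hkrs}, is at $90^\circ$
\[
|{\cal M}_2|=\frac{8\pi^2\as^2f_\pi^2}{N^2s}\;C\!\int_0^1dx\,dy\,
\frac{\phi(x)\phi(y)}{x\bar xy\bar y}\,
\frac{x\bar x+y\bar y}{xy+\bar x\bar y}.
\]
For $N=3$ and $\phi=6x\bar x$, $C$ times the integral is $6(\pi^2-4)$.
With each amplitude taken at its leading order,
\beq
\left|\frac{{\cal M}_0}{{\cal M}_2}\right|_{90^\circ}\ \ge\
\frac{61+98\ln2}{3(\pi^2-4)}\,\as\simeq7.3\,\as ,
\eeq
which exceeds one for $\as>0.14$. This also matters for central
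exclusive production. There the $|J_z|=2$ rate is suppressed by a further
factor of 50 to 100 \cite{hkrs}, so the one-loop $J_z=0$ term should not
be omitted from estimates of $\pi\pi$ production.

In \cite{mc} the glueball amplitude is the coupling $f_0$ times $m_G^2$
times the angular average of the $gg$ amplitude, summed over the two
$J_z=0$ states, with color wave function $\delta^{ab}/\sqrt8$. The
perturbative region $|t|,|u|>\mu_0^2$ then contributes, for $N=3$,
\beq
{\rm Im}\,{\cal M}(G_0\ra\pi^+\pi^-)
=\frac{4\sqrt2\,\pi^2}9f_0\as^3f_\pi^2\int\frac{d\tau}\sigma\,{\cal K},
\qquad
\int\frac{d\tau}\sigma\,{\cal K}
=\frac76\,I\ln^2\frac{m_G^2}{\mu_0^2}
+{\rm O}\!\left(\ln\frac{m_G^2}{\mu_0^2}\right).
\eeq
By Eq.~(\ref{asy}), for the asymptotic $\phi$ the angular integral cannot
cancel for any cutoff. The same formula holds for $K^+K^-$, with $f_K$
and the kaon distribution amplitudes. No factor of the quark mass
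appears in either.

At leading twist, then, the four-quark mechanism with on-shell gluons
starts exactly at O($\as^3$), one order later than anticipated in
\cite{reply}, and it is not chirally suppressed. This is a statement
about perturbation theory and does not predict a width. I have left out
the real part, higher twist, and the small angle region, whose
importance is signaled by the double logarithm. All of these can matter
at $m_G\simeq1.7$ GeV, so the physical ratio of $\pi\pi$ to $\bar KK$
will have to come from the lattice or from experiment.

\end{document}
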